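\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbf S}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\cl}{\operatorname{cuplength}}

\title[Fixed points without a minimum-area hypothesis]{Hamiltonian fixed points and Gromov--Witten invariants without a minimum-area hypothesis}
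\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nonzero genus-zero Gromov--Witten invariant of a closed rational symplectic manifold gives a lower bound for the number of fixed points of every Hamiltonian diffeomorphism, degenerate or not. The bound depends only on the area of the curve class and on the degrees of the insertions. This removes the minimum-area hypothesis from Gong's estimate for mixed invariants when at most two insertions have odd degree. It proves Gong's cup-length conjecture for invariants with two point insertions, and several cases of his Chern-number conjectures. The main step produces an eigenvalue of the big quantum product from a nonzero invariant, using the integrality of Kawasaki's index on moduli spaces of stable maps.
\end{abstract}
\maketitle

\section{Introduction}

The degenerate Arnol'd conjecture predicted that a Hamiltonian diffeomorphism $\varphi$ of a closed symplectic manifold $(M^{2n},\omega)$ has at least $\cl(M;\C)$ fixed points. Here the cup-length is one more than the largest number of positive-degree classes with nonzero product. The prediction is correct for tori \cite{CZ}, for projective spaces \cite{For} and for aspherical manifolds \cite{Fl,Ho}. In general it is false, by the examples of OpenAI \cite{OAI}, Jiao \cite{J} and Blakey--Krutowski \cite{BK}. Jiao and Yuan \cite{JY} found many manifolds, with spheres of small area, on which only one or two fixed points are forced.

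Lower bounds survive when $M$ is \emph{rational}, that is, when $\omega(\pi_2(M))=p\Z$ with $p>0$. Floer \cite{Fl}, Givental \cite{Gi1} and Schwarz \cite{Sc} obtained such bounds, and Schwarz expressed his through nonnilpotent elements of quantum cohomology. Gong \cite[Theorem~1.1]{Go} derived a bound from a mixed Gromov--Witten invariant in the sense of Ruan and Tian \cite{RT},
\begin{equation}\label{e:mixed}
{\rm GW}^{\{1,\ldots,l+1\}}_{0,l+k+1,A}(a_1,\ldots,a_l,[pt],b_1,\ldots,b_k),\qquad l\ge2.
\end{equation}
The first $l+1$ marked points are fixed on the domain, the $a_i$ have positive codimension, and the $b_j$ have even degree. He proved that $\#\Fix(\varphi)\ge pl/\omega(A)$ if \eqref{e:mixed} is nonzero and $A$ satisfies a minimum-area hypothesis. The hypothesis asks that every invariant of this form with the same $a_i$, with any class in place of $[pt]$ and with any further even insertions, vanish in all areas below $\omega(A)$. In particular, it forces $a_1\cup\cdots\cup a_l=0$.

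Throughout, $(M^{2n},\omega)$ is closed, connected and rational with period $p$, and $\varphi\in\ham(M,\omega)$ is arbitrary. Insertions are homogeneous rational cohomology classes, and $|a|$ denotes \emph{half} the real degree of $a$, so that $|[pt]|=n$. Our first theorem dispenses with the minimum-area hypothesis.

\begin{thm}\label{thm:mixed}
Suppose that the invariant \eqref{e:mixed} is nonzero. Let $\nu$ be the number of classes of odd degree among $a_2,\ldots,a_l$. Then
\[
\#\Fix(\varphi)\ge\frac{p\,\bigl(|a_1|+l-1-\nu/2\bigr)}{\omega(A)}.
\]
In particular, if at most two of $a_1,\ldots,a_l$ have odd degree, then
\[
\#\Fix(\varphi)\ge\left\lceil\frac{pl}{\omega(A)}\right\rceil .
\]
\end{thm}

We deduce this from an estimate that needs no point insertion. Write $\langle\cdots\rangle_A$ for the primary genus-zero invariants.

\begin{thm}\label{thm:two}
Suppose that $\langle a,b,\eta_1,\ldots,\eta_k\rangle_A\neq0$, where $A\ne0$ and $k\ge0$. Let $\nu$ be the number of classes of odd degree among the $\eta_i$. Then
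\[
\#\Fix(\varphi)\ge\frac{p\,\bigl(|a|+|b|+1-n-\nu/2\bigr)}{\omega(A)}.
\]
\end{thm}

The next theorem is Conjecture~1.7 of \cite{Go}, which was proved there for flag manifolds.

\begin{thm}\label{thm:pts}
Suppose that $\langle[pt],[pt],\eta_1,\ldots,\eta_k\rangle_A\ne0$ for some even classes $\eta_i$. Let $\Theta$ be the least area of a class $A$ for which this happens. Then $\cl(M;\C)=n+1$ and
\[
\#\Fix(\varphi)\ge\left\lceil\frac{p\,\cl(M;\C)}{\Theta}\right\rceil .
\]
\end{thm}

Gong also conjectured that $\#\Fix(\varphi)\ge p\,c_1(A)/\omega(A)$ whenever $A$ carries a nonzero invariant with a point insertion, and that $\#\Fix(\varphi)\ge N$ on a monotone manifold with minimal Chern number $N$ \cite[Conjectures~1.8 and~1.9]{Go}. We obtain the following cases.

\begin{cor}\label{cor:chern}
Let $A\neq0$. The estimate $\#\Fix(\varphi)\ge p\,c_1(A)/\omega(A)$ holds if
\begin{enumerate}
\item[(i)] $\langle a,b\rangle_A\ne0$ for some $a,b$; or
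\item[(ii)] $H^*(M;\Q)$ is generated by $H^2(M;\Q)$ and some genus-zero invariant in the class $A$ is nonzero.
\end{enumerate}
If $M$ is monotone with minimal Chern number $N$, and $\langle a,b\rangle_A\neq0$ or $\langle[pt],a,b\rangle_A\ne0$ for some $a,b$ and $A\ne0$, then $\#\Fix(\varphi)\ge N$.
\end{cor}

We do not prove these two conjectures in full. Moreover, when four or more of the $a_i$ are odd, Theorem~\ref{thm:mixed} can be weaker than the bound $pl/\omega(A)$. In that case we do not know whether the minimum-area hypothesis can be dropped without loss.

The estimates come from a statement about quantum cohomology alone. Put $E(A)=\omega(A)/p$. Define the \emph{slope} of $(M,\omega)$ by
\[
\sigma=\sup\left\{\frac{|a|+|b|+1-n}{E(A)}\ \middle|\ \langle a,b,\eta_1,\ldots,\eta_k\rangle_A\ne0,\ A\neq0,\ \text{all insertions even}\right\},
\]
with $\sigma=0$ if the set is empty. The numerators are bounded integers, so a positive supremum is attained. Fix $h\in H^2(M;\Q)$ with $h(A)=E(A)$ for all spherical $A$. We regard the big quantum product as defined over $\C[[t]]$, with curves of class $A$ weighted by $t^{E(A)}$.

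\begin{thm}\label{thm:eigen}
If $\sigma>1$, then for some complex bulk parameter of positive even degree, quantum multiplication by $h$ on the even cohomology has an eigenvalue of order exactly $1/\sigma$ in $t$.
\end{thm}

A nonzero invariant is an entry of the matrix of $h*$, and the difficulty is that entries could cancel in the characteristic polynomial. On flag manifolds this is prevented by positivity \cite{Go}. McDuff \cite[Appendix]{Mc} related uniruledness to units of the big quantum ring, but we need the precise order of an eigenvalue.

We replace positivity by arithmetic. If the leading part of $h*$ is nilpotent, the leading descendant invariants decay faster than their denominators allow, so almost all of them vanish. On the other hand, covers of large prime degree reproduce a nonzero invariant in arbitrarily large area. These two conclusions are incompatible.

Several ideas are taken from earlier work. The decomposition of symmetric stable maps into stems, legs and tails, and the resulting recursion at roots of unity, are due to Givental and Tonita \cite{GT} for projective targets. The $K$-theoretic WDVV identity is due to Givental and Lee \cite{Gi2,Lee}, and the relation between twisting and bulk deformation to Coates and Givental \cite{CG}. Proposition~\ref{prop:finite} is close in spirit to Chen's theorem on exponential type for monotone manifolds \cite{Ch}. Proposition~\ref{prop:covers} is motivated by the Frobenius structures studied in \cite{BPS,Sm}.

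\subsection{Applications and examples}
If $\Theta=p$, Theorem~\ref{thm:pts} shows that the cup-length form of the Arnol'd conjecture holds on $M$. Theorem~\ref{thm:pts} is sharp on $\C P^n$. It is also sharp on the monotone $S^2\times S^2$, where $\Theta=2p$ and the bound $2$ is attained \cite{J}.

On the quadric of complex dimension $n\ge3$, the hyperplane class satisfies $h^{*n}=2[pt]+2t$ \cite{Bea}. Thus \eqref{e:mixed} is nonzero for $l=n$, $a_i=h$, $k=0$ and $A$ a line. The minimum-area hypothesis fails, because $h^n\ne0$. Theorem~\ref{thm:mixed} still applies and gives Schwarz's bound $n$. This is attained for $n\neq4$ \cite{OAI,BK}, so the numerator $l$ cannot be increased in general.

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects the results we use from Floer theory and from the theory of virtual classes. Section~\ref{sec:taut} bounds the powers of a cotangent class that can occur in tautological integrals and in Kawasaki's formula. Theorem~\ref{thm:eigen} is proved in Section~\ref{sec:eigen}, and the fixed-point estimates in Section~\ref{sec:proofs}.

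\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
Put $\cH^i=H^{2i}(M;\Q)$ and $\cH=\bigoplus_i\cH^i$, with the Poincar\'e pairing $(\cdot,\cdot)$. Until Section~\ref{sec:proofs} all insertions lie in $\cH$. By parity, the odd part of the diagonal then contributes nothing to genus-zero splitting formulas.

Fix a compatible almost complex structure. Curve classes range over the monoid generated by the holomorphic spheres in $H_2(M;\Z)/{\rm torsion}$. For $A\neq0$ the number $E(A)$ is a positive integer, which we also call the area of $A$. There are finitely many classes of bounded area. We use formal series in symbols $Q^A$.

Let $X_{A,j}=\overline{\mathcal M}_{0,2+j}(M,A)$, with marked points $\xi_1,\ldots,\xi_{2+j}$, and let $X_A=X_{A,0}$. The virtual complex dimension of $X_A$ is $n-1+c_1(A)$. All integrals are over virtual classes. Let $L_i$ be the cotangent lines, $\psi_i=c_1(L_i)$, and $a_{(i)}=\ev_i^*a$. If $\pi$ is the universal curve, put
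\[
\kappa_m(a)=\pi_*\bigl(c_1(\omega_\pi^{\log})^m\ev^*a\bigr),\qquad \mu=\kappa_0 .
\]
Thus $\langle a,b,\eta_1,\ldots,\eta_k\rangle_A=\int_{X_A}a_{(1)}b_{(2)}\prod_i\mu(\eta_i)$. The class $\mu(\eta)$ is zero for $\eta\in\cH^0$ and is the number $\eta(A)$ for $\eta\in\cH^1$.

Choose a homogeneous basis of $\cH$ consisting of Chern characters of elements of $K^0(M)$. We use the same letter for a basis element and for its $K$-class. Let $v_\alpha$ be the basis elements with $|v_\alpha|\ge2$. For $V\in K^0(M)$, let $\ind V$ be the index bundle of a complex Cauchy--Riemann operator on the pullback of $V$ to the curves. On $X_A$ define
\[
W_\alpha=\ind v_\alpha-\ev_2^*v_\alpha .
\]
This class has rank zero. It is additive when two-pointed curves are glued end to end.

\subsection{Big quantum cohomology and the spectral estimate}
For $\tau=\sum\tau_\alpha v_\alpha$ define an operator $\Omega$ on $\cH$ by
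\[
(a,\Omega b)=(a,h\cup b)+\sum_{A\neq0}E(A)\,Q^A\int_{X_A}a_{(1)}b_{(2)}e^{\mu(\tau)} .
\]
For $\theta\in H^2(M;\C)$, the substitution
\begin{equation}\label{e:subst}
Q^A=t^{E(A)}e^{\theta(A)}
\end{equation}
turns $\Omega$ into quantum multiplication by $h$ with bulk parameter $\theta+\tau$.

From Floer theory we need only the following theorem of Gong \cite[Theorem~1.3]{Go}. It extends Schwarz's estimate \cite{Sc} by means of Usher's deformed spectral invariants \cite{Us}. \emph{Fix a complex bulk parameter of positive even degree. If a quantum product of $k\geq0$ classes of positive degree has a nonzero coefficient at $t^d$, then}
\[
\#\Fix(\varphi)\ge\frac{k+1}{1+d+\|\varphi\|/p},
\]
\emph{where $\|\varphi\|$ is the Hofer norm.}

\begin{prop}\label{prop:floer}
If $m=\#\Fix(\varphi)$ is finite, then $m\ge1$, and for every such bulk parameter all eigenvalues of $h*$ have order at least $1/m$ in $t$.
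\end{prop}
\begin{proof}
The case $k=d=0$ gives $m\geq1$. The class $h^{*k}$ has order at least $k/m-1-\|\varphi\|/p$. The structure constants lie in $\C[[t]]$, so the same holds for the entries and the eigenvalues of $(h*)^k$. Let $k\to\infty$.
\end{proof}

\subsection{Virtual classes and Kawasaki's formula}\label{ss:virtual}
We use the following standard facts.

\smallskip\noindent
(V1) \emph{Charts} \cite{AMS,HS}. A moduli space of stable maps is the zero set of a section of an orbibundle over an orbifold, called a global Kuranishi chart. The chart is a topological submersion over the smooth stack $\mathfrak M$ of prestable curves. It is stably complex, with virtual tangent bundle $T^{\rm vir}=\ind TM+T\mathfrak M$. The isotropy group of a zero is the automorphism group of the stable map.

\smallskip\noindent
(V2) \emph{Independence of the reduction.} Two finite-dimensional reductions of the same Cauchy--Riemann problem give the same virtual class. Indeed, each is cut out transversally in the reduction formed with the sum of the two obstruction spaces. This is the argument behind the splitting and forgetful axioms \cite{AMS,Hi}. It applies equally to maps that are invariant under a finite group of automorphisms of the domain. By the same comparison we identify our invariants with those of \cite{FO}, which are used in \cite{Go,Us}.

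\smallskip\noindent
(V3) \emph{Kawasaki's formula} \cite{Ka}. An orbifold $K$-class $V$ on the chart of $X$ has an index $\chi(X;V)\in\Z$ \cite{AMS}. Kawasaki's theorem, applied to the product of $V$ with the Koszul class of the section, gives
\begin{equation}\label{e:KRR}
\chi(X;V)=\int_{IX}\frac{\ch_g(V)\,\Td(T^{\rm fix})}{\ch_g(\lambda_{-1}N^*)} ;
\end{equation}
compare \cite{To}. Here $IX$ is the space of pairs consisting of a stable map and an automorphism $g$, and its charts are the fixed loci in the chart of $X$. The fixed and moving parts of $T^{\rm vir}$ are $T^{\rm fix}$ and $N$. The class $\ch_g$ is the sum of the Chern characters of the eigenbundles, weighted by their eigenvalues.

\smallskip\noindent
(V4) \emph{Riemann--Roch.} The class $\ch(\ind V)$ is given by the Grothendieck--Riemann--Roch formula for the universal curve \cite[Appendix~1]{CG}. It is the sum of $\mu(\ch V)$, of multiples of $\kappa_m(\ch V)$ and $\psi_i^{m-1}\ev_i^*\ch V$ with $m\geq1$, and of pushforwards from the nodes of cotangent and evaluation classes. In the presence of an automorphism, $\ch_g(\ind V)$ is given by the Lefschetz--Riemann--Roch formula \cite{BFQ}. The same formulas compute the characters of $T\mathfrak M$, which is dual to the direct image of a sheaf on the universal curve.

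These formulas are algebraic, but they apply in our setting for the following reason. A Cauchy--Riemann operator makes the pullback of $V$ holomorphic on each curve. After a sufficiently ample twist it is globally generated and has no $H^1$, and by linear gluing its sections form a vector bundle over the chart. This gives a continuous map from the chart to the smooth algebraic stack of genus-zero curves with a vector bundle, compatible with automorphisms. Both sides of each formula are pulled back from that stack.

\smallskip
Let $\Pi$ be a set of primes. Write $\chi_\Pi$ for the part of \eqref{e:KRR} coming from those $g$ whose order is a product of primes in $\Pi$. Write $\Z_{(\Pi)}$ for the ring of rational numbers with denominators prime to $\Pi$.

\begin{lem}\label{lem:local}
$\chi_\Pi(X;V)\in\Z_{(\Pi)}$.
\end{lem}
\begin{proof}
Shrink the chart so that the isotropy groups have a common exponent $dd'$, where $d$ is a product of primes in $\Pi$ and $d'$ is prime to $\Pi$. The chart is a quotient by a compact Lie group, so there is an orbibundle on which all isotropy groups act faithfully. Over its $K$-theoretic roots $\lambda$ form the symmetric expression
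\[
e=\prod_\lambda\frac1{d'}\sum_{i=0}^{d'-1}\lambda^{di}.
\]
This is a $K$-class with coefficients in $\Z[1/d']$. The constant term of $\ch_g(e)$ is $1$ if $g^d=1$ and is $0$ otherwise. Choose $f\in\Z[Y]$ with $f\equiv0$ modulo a high power of $Y$ and $f\equiv1$ modulo a high power of $Y-1$. Then $\ch_g f(e)$ is exactly $1$ or $0$, and $\chi_\Pi(X;V)=\chi(X;f(e)V)\in\Z[1/d']$.
\end{proof}

\section{Tautological integrals}\label{sec:taut}

In this section and the next we assume that $\sigma>1$.

\subsection{The fundamental solution}
Define an operator $S$ by
\[
(a,Sb)=(a,b)+\sum_{A\ne0}Q^A\int_{X_A}\frac{a_{(1)}b_{(2)}e^{\mu(\tau)}}{z-\psi_1},
\]
and put $DQ^A=E(A)Q^A$. Let $\Delta_{A',A''}\subset X_A$ be the divisor of curves that split into a part of class $A'$ containing $\xi_1$ and a part of class $A''$ containing $\xi_2$. On $X_{A,1}$, the class $\psi_1$ is the divisor separating $\xi_1$ from $\xi_2,\xi_3$. Multiplying by $h_{(3)}$ and forgetting $\xi_3$ gives the relation of \cite{LP},
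\[
E(A)\psi_1=h_{(2)}-h_{(1)}+\sum E(A'')\Delta_{A',A''}.
\]
With the splitting axiom this yields
\begin{equation}\label{e:ode}
zDS=S\Omega-hS .
\end{equation}

Give a term $Q^Az^i\phi$, where $\phi$ maps $\cH^d$ to $\cH^{d+e}$, the \emph{weight} $\sigma E(A)+i+e$. The variables $\tau_\alpha$ have weight zero. By the definition of $\sigma$, every term of $\Omega$ has weight at least $1$. Equation \eqref{e:ode} is the recursion
\begin{equation}\label{e:rec}
\bigl(zE(A)+\operatorname{ad}h\bigr)S_A=\sum_{A'+A''=A,\ A''\neq0}S_{A'}\Omega_{A''},
\end{equation}
and the operator on the left is homogeneous of weight $1$. Hence every term of $S$ has weight at least $0$.

Let $\Omega^0$ be the part of $\Omega$ of weight $1$, and let $S^0$ be the part of $S$ of weight $0$. They also satisfy \eqref{e:ode}. The matrix $\Omega^0$ is a polynomial in $Q$ and $\tau$, since it involves only areas at most $(n+1)/\sigma$. Since the supremum $\sigma$ is attained, $\Omega^0\ne h\cup{}$.

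\subsection{Powers of the cotangent class}
The \emph{tautological rings} of the genus-zero moduli spaces are generated by the cotangent classes, the evaluation classes, the $\kappa_m(a)$, and the pushforwards of products of tautological classes from boundary divisors. Linear combinations of these pushforwards are called \emph{boundary classes}. They form an ideal.

\begin{lem}\label{lem:taut}
Let $\beta$ be tautological, and suppose that $\int_{X_{A,j}}\psi_1^k\,a_{(1)}b_{(2)}\,\beta\ne0$.
\begin{enumerate}
\item[(a)] We have $k+|a|+|b|+1-n\le\sigma E(A)+j$. The inequality is strict if $\beta$ is a boundary class.
\item[(b)] Let $\sigma_1\ge1$ and $C\ge0$ be such that $Q^Bz^{-i-1}$ occurs in $S$ only for $i\le\sigma_1E(B)+C$. Then $k\le\sigma_1E(A)+C+j$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $(E(A),j)$ in lexicographic order.

Suppose first that $\beta$ is pushed forward from a boundary divisor, and apply the splitting axiom. If the node separates $\xi_1$ from $\xi_2$, both factors are earlier in the induction. The two classes inserted at the node have total degree $n$. Adding the two inequalities (a) therefore gives (a) with $1$ to spare, and (b) follows from the first factor.

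If the node does not separate $\xi_1$ from $\xi_2$, these points lie in a factor $X_{A',j'}$. The other factor either has positive area or carries at least two of the marked points. So either $E(A')\le E(A)-1$ and $j'\le j+1$, or $A'=A$ and $j'<j$. As $\sigma>1$ and $\sigma_1\ge1$, this gives (a) strictly, and also (b).

We now work modulo boundary classes. The bundle $L_1\otimes L_2$ is associated with the divisor of nodes separating $\xi_1$ from $\xi_2$, so $\psi_2\equiv-\psi_1$. The differential with residues $\pm1$ at $\xi_1,\xi_2$ trivializes $\omega_\pi(\xi_1+\xi_2)$ away from the components that are off the chain joining these points. Hence
\begin{equation}\label{e:kappa}
\psi_i\equiv0\quad(i\ge3),\qquad \kappa_1(\eta)\equiv\sum_{i\ge3}\eta_{(i)},\qquad\kappa_m(\eta)\equiv0\quad(m\ge2).
\end{equation}
We may therefore assume that $\beta$ is a product of classes $\mu(\eta)$ and $\eta_{(i)}$ with $i\geq3$. Further factors $\psi_1$, $\eta_{(1)}$ or $\eta_{(2)}$ only increase $k$, $|a|$ or $|b|$.

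If $A=0$, then $k\le j-1$ and $|a|+|b|\le n$, and both claims hold. If $A\neq0$, forget the last $j$ points one at a time. Forgetting $\xi_i$ replaces $\psi_1^k\eta_{(i)}$ by $\psi_1^k\mu(\eta)+\psi_1^{k-1}\eta_{(1)}$. We arrive at coefficients of $S$ in which the power of $\psi_1$ is at least $k-j$ and the two insertions have degrees at least $|a|$ and $|b|$. Now (a) holds because $S$ has nonnegative weight, and (b) holds by assumption.
\end{proof}

For a multi-index $I$ put $c_I(W)=\prod_\alpha c_{I_\alpha}(W_\alpha)$, and define
\[
\tau(u)=\sum_\alpha(-1)^{|v_\alpha|}(|v_\alpha|-2)!\;u_\alpha^{|v_\alpha|-1}v_\alpha .
\]
Every complex value of $\tau$ is of this form.

\begin{cor}\label{cor:twist}
If $k+|a|+|b|+1-n=\sigma E(A)$ and $A\neq0$, then the coefficient of $Q^Az^{-k-1}u^I$ in $(a,S^0b)|_{\tau=\tau(u)}$ is $\int_{X_A}\psi_1^k\,a_{(1)}b_{(2)}\,c_I(W)$.
\end{cor}
\begin{proof}
Consider the ideal generated by boundary classes and by evaluation classes of positive degree. By Lemma~\ref{lem:taut}(a), it pairs to zero with $\psi_1^ka_{(1)}b_{(2)}$. By (V4) and \eqref{e:kappa}, $\ch W_\alpha\equiv\mu(v_\alpha)$ modulo this ideal. Newton's identities then give $\sum_Iu^Ic_I(W)\equiv e^{\mu(\tau(u))}$.
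\end{proof}

\subsection{Twisted sectors}\label{ss:sectors}
We describe $IX_A$, following \cite{GT}. Let $g$ be an automorphism of a stable map with domain $\Sigma$, and let $r$ be the order of its eigenvalue on $L_1$. Let $\Sigma_0$ be the connected component through $\xi_1$ of the fixed locus of $g^r$. Call a node fixed by $g$ \emph{balanced} if the eigenvalues on its two branches are inverse to each other. We define a subcurve $\Sigma_1\subset\Sigma_0$, the \emph{stem}, and a point $\xi_\infty$ on it.

If $r=1$, put $\Sigma_1=\Sigma_0$. Let $\xi_\infty$ be $\xi_2$ if $\xi_2\in\Sigma_0$, and otherwise the node of $\Sigma_0$ that leads to $\xi_2$.

If $r>1$, then $g$ rotates the component through $\xi_1$ and has one other fixed point there. As long as this point is a balanced node, pass to the next component and repeat. The process stops at a point $\xi_\infty$, which is $\xi_2$ or an unbalanced node. Let $\Sigma_1$ be the resulting chain, together with the subtrees of $\Sigma_0$ attached to it away from the fixed points. The group $\Z/r$ acts freely on $\Sigma_1$ away from $\xi_1$, $\xi_\infty$ and the nodes of the chain.

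In both cases the rest of $\Sigma$ consists of \emph{tails}. There may be one at $\xi_\infty$, and the others are attached along $j\ge0$ orbits of $r$ points. The quotient of the stem is a stable map in some $X_{B,j}$.

Let $g\neq1$, and let $\ell$ be the least prime dividing its order. By stability, a nontrivial automorphism of a tail moves or rotates some nonconstant component. Since $g^r$ acts nontrivially on each tail away from $\xi_\infty$, such a tail has area at least $\ell$. If $r=1$, the same is true of a tail at $\xi_\infty$, and there is at least one tail. Therefore
\begin{equation}\label{e:areas}
r\bigl(E(B)+j\ell\bigr)\le E(A),\qquad\text{and}\qquad E(B)+\max(j,1)\,\ell\le E(A)\ \text{ if }r=1 .
\end{equation}

The nodes joining the stem to the tails cannot be smoothed equivariantly, so this decomposition is locally constant on $IX_A$. A \emph{sector} is the open and closed subset obtained by fixing the eigenvalue on $L_1$, the pair $(B,j)$, and the components of the inertia spaces to which the tails belong. The locus $g=1$ is a sector, with $B=A$ and $j=0$. A \emph{Kawasaki class} on a sector is a polynomial in $\psi_1,\psi_2$, evaluation classes, and Chern characters of the eigenbundles of $T^{\rm vir}$ and of the $W_\alpha$.

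\begin{lem}\label{lem:sector}
If $\beta$ is a Kawasaki class on a sector $Z$, then $\int_Z\psi_1^k\beta$ is a linear combination of integrals $\int_{X_{B,j}}\psi_1^k\beta'$ with $\beta'$ tautological.
\end{lem}
\begin{proof}
Let $Y_{B,j}$ be the moduli space of stems, with one point chosen in each of the $j$ orbits. A stem is the cyclic $r$-fold cover of its quotient, totally branched at $\xi_1$, $\xi_\infty$ and the nodes between them. On the level of domains, passing to the quotient is a proper quasi-finite map of smooth stacks. Locally it raises the smoothing parameters of the nodes of the chain to the $r$th power.

Invariant maps from the stem are the same as maps from its quotient, and likewise for the kernels and cokernels of the linearized operators. Hence the pullback of a chart of $X_{B,j}$ is a reduction of the equivariant problem on the stem. By (V2), the virtual class of $Y_{B,j}$ pushes forward to a multiple of that of $X_{B,j}$. For $j=0$ the multiple is $1/r$, because the cover is unique and has $r$ deck transformations.

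Up to a finite cover, $Z$ is the fibre product over copies of $M$ of $Y_{B,j}$ and the moduli spaces of the tails. By (V2), its virtual class is obtained from the product by inserting diagonals. The bundles $T^{\rm vir}$ and $W_\alpha$ are sums of contributions from the stem, from the tails and from the joining nodes. The nodes contribute evaluation bundles and tensor products of two tangent lines. Integrating over the tails, we obtain integrals over $Y_{B,j}$ of $\psi_1^k$ times cotangent classes, evaluation classes, and Chern characters of the eigenbundles belonging to the stem.

These Chern characters are linear combinations of the $\ch_{g^i}$ with $0\le i<r$, and (V4) computes them. For $i\neq0$, the fixed locus of $g^i$ in the stem consists of $\xi_1$, $\xi_\infty$ and the nodes of the chain. So only cotangent and evaluation classes at these points occur. For $i=0$ the classes $\kappa_m$ and the other nodes and marked points also occur. Each of these classes is a multiple of the pullback of the corresponding tautological class on $X_{B,j}$. In particular, $\psi_1$ is $1/r$ times the pullback of $\psi_1$.
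\end{proof}

\section{Nonvanishing eigenvalues}\label{sec:eigen}

\subsection{Factorial denominators}

\begin{prop}\label{prop:finite}
If $\Omega^0$ is nilpotent, then $S^0$ has only finitely many nonzero terms.
\end{prop}
\begin{proof}
Take basis elements $a,b$ and a class $A$ of large area $E=E(A)$. Put $k=\sigma E+n-1-|a|-|b|$, which we may assume is an integer, so that
\begin{equation}\label{e:k}
\sigma E-n-1\le k\le\sigma E+n-1 .
\end{equation}
By Corollary~\ref{cor:twist}, it suffices to prove that
\[
s=\int_{X_A}\psi_1^k\,a_{(1)}b_{(2)}\,c_I(W)
\]
vanishes for all $I$. We may assume that the integrand has top degree. Below, $C$ denotes constants independent of $A$ and $I$.

\smallskip\noindent\textbf{Step 1: decay.}
Set $z=1$ and $\tau=\tau(u)$, and substitute \eqref{e:subst}. Let $\theta$ range over the compact torus of unitary characters, and let $|u_\alpha|=1$. Equation \eqref{e:ode} becomes a differential equation with polynomial coefficients and a regular singularity at $t=0$. Thus $S^0$ is entire in $t$.

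Put $\rho=t^{1/\sigma}$, and let $\mathsf d$ act on $\cH^i$ by $i$. Since $\Omega^0$ has weight $1$, we have $\Omega^0(t)=\rho\,\rho^{-\mathsf d}\Omega^0(1)\rho^{\mathsf d}$. So $F=t^hS^0\rho^{-\mathsf d}$ satisfies
\[
\rho\,\partial_\rho F=F\bigl(\sigma\rho\,\Omega^0(1)-\mathsf d\bigr).
\]
Let $d=\dim\cH$ and $R\ge2$. Make $\Omega^0(1)$ strictly triangular by a unitary change of basis, and then rescale the $i$th basis vector by $R^{-i/d}$. In the new basis $\|\Omega^0(1)\|\le CR^{-1/d}$ and $\|\mathsf d\|\le CR^{1-1/d}$. The change of basis distorts norms by at most $R$. Gronwall's inequality on $1\le|\rho|\le R$ gives
\[
\|S^0\|\le\exp\bigl(CR^{1-1/(2d)}\bigr)\qquad\text{for }|t|=R^\sigma,
\]
uniformly in $\theta$ and $u$. Put $1+\epsilon=(1-1/(2d))^{-1}$ and $R=E^{1+\epsilon}$. Cauchy's estimates in $t$, $\theta$ and $u$ give
\begin{equation}\label{e:decay}
|s|\le C^EE^{-(1+\epsilon)\sigma E}.
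\end{equation}

\smallskip\noindent\textbf{Step 2: large primes.}
Let $\Pi$ be the set of primes greater than $2n+2$. Put $w_i=\operatorname{lcm}(1,\ldots,E)$ for $1\le i\le n+2$, and $w_i=i$ for $n+2<i\le k$. Using the $\gamma$-operations of $K$-theory, consider
\[
V=\prod_{i=1}^k\bigl(1-L_1^{-w_i}\bigr)\cdot\ev_1^*a\cdot\ev_2^*b\cdot\prod_\alpha\gamma^{I_\alpha}(W_\alpha).
\]
Since $W_\alpha$ has rank zero, $\ch\gamma^i(W_\alpha)$ is $c_i(W_\alpha)$ plus terms of higher degree. So the sector $g=1$ contributes exactly $s\prod w_i$ to $\chi_\Pi(X_A;V)$. We claim that the other sectors contribute nothing.

On a sector with invariants $r,B,j$, the class $\ch_gV$ is divisible by $\psi_1^{k_r}$, where $k_r$ is the number of $w_i$ divisible by $r$. By Lemmas~\ref{lem:sector} and~\ref{lem:taut}(a), a nonzero contribution requires
\[
k_r\le\sigma E(B)+j+n-1 .
\]
If $r=1$ and $g\ne1$, then $k_r=k$. By \eqref{e:areas} with $\ell>2n+2$, the right side is less than $\sigma E-n-1$. This contradicts \eqref{e:k}. If $r>1$, then $2n+2<r\le E$, and the right side is at most $\sigma E/r+n-1$ by \eqref{e:areas}. But
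\[
k_r=\lfloor k/r\rfloor+n+2\ge\sigma E/r+n
\]
by \eqref{e:k}. This proves the claim.

Lemma~\ref{lem:local} now gives $s\prod w_i\in\Z_{(\Pi)}$. Since $\operatorname{lcm}(1,\ldots,E)\le C^E$, we have
\[
\textstyle\prod w_i\le C^Ek!\le C^EE^{\sigma E}.
\]

\smallskip\noindent\textbf{Step 3: small primes.}
We have $(\operatorname{ad}h)^{2n+1}=0$, and $\Omega^0$ is a fixed polynomial with rational coefficients. The recursion \eqref{e:rec} therefore shows that the denominator of $s$ divides $(E!)^{2n+1}C_0^E$ for a fixed integer $C_0$. The primes outside $\Pi$ contribute at most $C^E$ to this number. Together with Step~2, this shows that the denominator of $s$ is at most $C^EE^{\sigma E}$. By \eqref{e:decay}, $s=0$ when $E$ is large.
\end{proof}

\begin{cor}\label{cor:growth}
If $\Omega^0$ is nilpotent, the hypothesis of Lemma~\ref{lem:taut}(b) holds for some $C$ and some $\sigma_1$ with $1\le\sigma_1<\sigma$.
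\end{cor}
\begin{proof}
By \eqref{e:ode}, $zD\log\det S^0=\operatorname{tr}\Omega^0-\operatorname{tr}h=0$. So $\det S^0=1$, and $(S^0)^{-1}$ is also a finite sum of weight zero. The series $\widetilde S=S(S^0)^{-1}$ satisfies
\[
zD\widetilde S+[h,\widetilde S]=\widetilde S\widetilde\Omega,\qquad\widetilde\Omega=S^0(\Omega-\Omega^0)(S^0)^{-1}.
\]
Each term $Q^Az^i\phi$ of $\widetilde\Omega$ has $A\neq0$ and weight greater than $1$. This means that $(1-i-e)/E(A)<\sigma$, where $e$ is the degree of $\phi$. The numerators are bounded integers, so only finitely many of these ratios exceed $1$. Choose $\sigma_1\in[1,\sigma)$ at least as large as all of them.

If weights are computed with $\sigma_1$ in place of $\sigma$, then $\widetilde\Omega$ has weight at least $1$. As in \eqref{e:rec}, $\widetilde S$ then has weight at least $0$. Since $S=\widetilde SS^0$ and $S^0$ is a finite sum, the claim follows.
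\end{proof}

\subsection{Covers of prime degree}

\begin{prop}\label{prop:covers}
The hypothesis of Lemma~\ref{lem:taut}(b) cannot hold with $1\le\sigma_1<\sigma$.
\end{prop}
\begin{proof}
Suppose that it holds, and fix $\sigma_2$ with $\sigma_1<\sigma_2<\sigma$. Since $\Omega^0\neq h\cup{}$, Corollary~\ref{cor:twist} with $k=0$ provides a class $A_0\ne0$, basis elements $a_0,b_0$ and a multi-index $I$ such that
\[
s=\int_{X_{A_0}}(a_0)_{(1)}(b_0)_{(2)}\,c_I(W)\ne0,\qquad\delta:=|a_0|+|b_0|+1-n=\sigma E(A_0).
\]
By dimension, $|I|=c_1(A_0)-\delta$.

Let $\ell>E(A_0)$ be a large prime. We discard all classes of area at least $\ell^2$. Then no stable map has an automorphism of order $\ell^2$, so $\chi_\ell=\chi_{\{\ell\}}$ involves only elements with $g^\ell=1$. In this proof we use the pairing $(a,b)_K=\int_Mab\,\Td(TM)$. For large $\ell$ it is unimodular over $\Z_{(\ell)}$ in our basis, and $s$ is an $\ell$-adic unit. Let $\Phi(q)=(q^\ell-1)/(q-1)$.

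\smallskip\noindent\textbf{Step 1: the $K$-theoretic fundamental solution.}
Introduce variables $x_\alpha$, and put
\[
U=\prod_\alpha\lambda_{-x_\alpha}(W_\alpha),\qquad y_\alpha=\frac1{x_\alpha^\ell-1},\qquad\mathcal R=\Z_{(\ell)}[x,y].
\]
Let $\zeta$ be a primitive $\ell$th root of unity, and let $W_\alpha^{(i)}$ be the eigenbundle with eigenvalue $\zeta^i$ on a sector. It has rank zero, because $v_\alpha$ has rank zero and vanishing first Chern class. Hence
\begin{equation}\label{e:U}
\ch_gU=\prod_{\alpha}\prod_{i=0}^{\ell-1}\ \sum_{k\ge0}\Bigl(\frac{\zeta^ix_\alpha}{\zeta^ix_\alpha-1}\Bigr)^k\ch\gamma^k\bigl(W^{(i)}_\alpha\bigr).
\end{equation}
For functions $f,f'$ of one line bundle, define an operator $P(f,f')$ by
\[
(a,P(f,f')b)_K=\sum_{A\neq0}Q^A\chi_\ell\bigl(X_A;\,f(L_1)f'(L_2)\,\ev_1^*a\,\ev_2^*b\,U\bigr).
\]
Put
\[
\bS(q)=1+P\Bigl(\frac1{1-qL},1\Bigr),\qquad\bS'(q)=1+P\Bigl(1,\frac1{1-qL}\Bigr),\qquad G=1+P(1,1).
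\]

By \eqref{e:KRR} and \eqref{e:U}, the entries of each coefficient $\bS_A(q)$ are rational functions with poles only along $q^\ell=1$ and $x_\alpha^\ell=1$. By Lemma~\ref{lem:local}, their Taylor coefficients lie in $\Z_{(\ell)}$. The pole at $q=1$ comes from the sectors with $r=1$. Lemmas~\ref{lem:sector} and~\ref{lem:taut}(b), together with \eqref{e:areas}, bound its order by $\sigma_1E(A)+C+1$. The same reasoning applies to $\bS'$, with the marked points exchanged. Thus the entries of $\bS_A(q)$ and of $\bS'_A(1/q)$ lie in
\begin{equation}\label{e:pole}
(1-q)^{-\lfloor\sigma_1E(A)+C+1\rfloor}\,\mathcal R[q,\Phi^{-1}],
\end{equation}
where $C$ is independent of $\ell$. The factor $\Phi^{-1}$ is absent if $E(A)<\ell$.

Next, $1-(L_1L_2)^{-1}$ is the class of the normal crossing divisor of nodes separating $\xi_1$ from $\xi_2$. By inclusion--exclusion, it is the alternating sum of the classes of the spaces of chains with $2,3,\ldots$ links \cite{Gi2,Lee,AMS}. On a chain, $U$ is the product of the classes $U$ of the links. An automorphism satisfies $g^\ell=1$ if and only if it does so on each link. The splitting axiom therefore holds for $\chi_\ell$ twisted by $U$, and inserting $1-(L_1L_2)^{-1}$ turns $P(f,f')$ into $P(f,1)G^{-1}P(1,f')$. Apply this to the last term of
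\[
\frac{1-qq'}{(1-qL_1)(1-q'L_2)}=\frac1{1-qL_1}+\frac1{1-q'L_2}-1+\frac{qL_1}{1-qL_1}\,\frac{q'L_2}{1-q'L_2}\Bigl(1-\frac1{L_1L_2}\Bigr).
\]
The result is
\begin{equation}\label{e:wdvv}
1+(1-qq')\,P\Bigl(\frac1{1-qL},\frac1{1-q'L}\Bigr)=\bS(q)\,G^{-1}\,\bS'(q').
\end{equation}

We draw two conclusions. Setting $q'=1/q$ gives $\bS(q)^{-1}=G^{-1}\bS'(1/q)$. Dividing by $1-qq'$ and taking the coefficient of $q'^{\,i}$ gives
\begin{equation}\label{e:span}
q^i+P\Bigl(\frac1{1-qL},L^i\Bigr)=\bS(q)\bigl(q^i+O(Q)\bigr),
\end{equation}
where the coefficients of $O(Q)$ are polynomials in $q$.

\smallskip\noindent\textbf{Step 2: an integral normalization.}
Let $Z$ be the truncation of $G^{-1}\bS'(1/q)$ to areas less than $\ell$. Then $\bS Z-1$ involves only areas at least $\ell$. By \eqref{e:pole}, its $Q^A$-coefficient has a pole of order at most $\sigma_1E(A)+2C+2$ at $q=1$. For large $\ell$ this order is at most
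\[
o(A):=\lfloor\sigma_2E(A)\rfloor .
\]
Note that $o(A+A')\ge o(A)+o(A')$.

Since $\Phi$ is monic, $\mathcal R[q,\Phi^{-1}]=\mathcal R[q]\oplus\mathcal R_-$, where $\mathcal R_-$ consists of the functions vanishing at $q=\infty$. By induction on the area, choose $Z'=1+\sum_{A\neq0}Q^AZ'_A$, with the entries of $Z'_A$ in $(1-q)^{-o(A)}\mathcal R[q]$, so that $\mathbf N=\bS ZZ'$ satisfies
\begin{equation}\label{e:N}
\mathbf N_A\in(1-q)^{-o(A)}\operatorname{Mat}(\mathcal R_-)\qquad(A\ne0).
\end{equation}
The matrix $ZZ'$ is regular at every primitive $\ell$th root of unity.

\smallskip\noindent\textbf{Step 3: the recursion at $q=\zeta$.}
Put $q=\zeta(1+\varepsilon)$. Split a Laurent series in $\varepsilon$ into its regular and polar parts, $f=f_++f_-$.

The pole of \eqref{e:span} at $\zeta$ comes from the sectors on which $g$ acts on $L_1$ by $\zeta^{-1}$. Since $g^\ell=1$, these have $j=0$ in the notation of Section~\ref{ss:sectors}. The stem lies in $Y_B=Y_{B,0}$ for some $B\neq0$, and it has class $\ell B$. Let $\psi_1,\psi_2$ now denote the classes pulled back from $X_B$. The cotangent lines of the stem at $\xi_1$ and $\xi_\infty$ have characters $\zeta^{-1}e^{\psi_1/\ell}$ and $\zeta e^{\psi_2/\ell}$. For a regular $\cH$-valued germ $f$, define a polar germ $\Xi f$ by
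\begin{equation}\label{e:Xi}
(a,\Xi f)_K=\sum_{B\ne0}Q^{\ell B}\int_{Y_B}\frac{a_{(1)}\;f(\zeta e^{\psi_2/\ell})_{(2)}}{1-q\zeta^{-1}e^{\psi_1/\ell}}\cdot\frac{\ch_g(U)\Td(T^{\rm fix})}{\ch_g(\lambda_{-1}N^*)} .
\end{equation}

We claim that every column $f$ of \eqref{e:span} satisfies
\begin{equation}\label{e:graph}
f_-=\Xi f_+ .
\end{equation}
If $\xi_\infty=\xi_2$, the insertion at $\xi_\infty$ is the term $q^i$ of \eqref{e:span}, evaluated at the cotangent line $L_\infty$. Otherwise the tail at $\xi_\infty$ is a two-pointed stable map with an automorphism. The only restriction is that the node be unbalanced, that is, that the eigenvalue on the first cotangent line $L'$ of the tail be different from $\zeta^{-1}$.

In the second case, $T^{\rm vir}$ is the sum of the virtual tangent bundles of the stem and the tail and of $(L_\infty L')^{-1}$, minus $TM$ at the node. The line $(L_\infty L')^{-1}$ contributes $1/(1-L_\infty L')$ to \eqref{e:KRR}. The term $-TM$ turns the diagonal into the inverse of the pairing $(\cdot,\cdot)_K$. So the sum over all tails inserts the regular part of $P(1/(1-qL),L^i)$ at $\zeta$, evaluated at $q=L_\infty$. This proves \eqref{e:graph}.

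By \eqref{e:span} and induction on the area, \eqref{e:graph} holds for $f=\bS f_0$ whenever $f_0$ has polynomial coefficients in $q$. In bounded area, \eqref{e:graph} involves only finitely many Taylor coefficients of $f_0$. So it holds for every regular germ $f_0$. In particular, it holds for the columns of $\mathbf N$, at every primitive $\ell$th root of unity $\zeta$.

\smallskip\noindent\textbf{Step 4: the top coefficient.}
Every element of $\Q(\zeta)[x,y]$ is uniquely a finite sum $\sum_K\rho_K(x)y^K$, where $K$ ranges over integer multi-indices and $\rho_K$ has degree less than $\ell$ in each variable. The same is true in $\mathcal R$. The total degree $|K|=\sum K_\alpha$ defines a multiplicative filtration. Give a term $Q^{\ell B}\rho(x)y^K\varepsilon^iv$, with $v\in\cH$ homogeneous, the \emph{level}
\[
c_1(B)-|K|+i+|v| .
\]

The operator $\Xi$ does not decrease levels. To see this, consider an input $\varepsilon^iv$ and the coefficient of $\varepsilon^{-j}y^K$ in \eqref{e:Xi}. The input has cohomological degree at least $i+|v|$. The pole costs degree at least $j-1$, and $y^K$ costs degree at least $|K|$ by \eqref{e:U}. A nonzero integral over $Y_B$ therefore requires
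\[
|a|+(j-1)+|K|+i+|v|\le n-1+c_1(B),
\]
which is the assertion.

Fix a basis element $b$. We show by induction on the area that $\mathbf N_A=0$ unless $A$ is $\ell$ times a curve class, and that for $A\ne0$ and every $\zeta$,
\[
Q^A(\mathbf N_Ab)_-\ \text{has level}\ \ge|b|,\qquad Q^A(\mathbf N_Ab)_+\ \text{has level}\ \ge|b|+1 .
\]
The statement about polar parts follows from \eqref{e:graph} and the induction hypothesis. By \eqref{e:N}, the function $(1-q)^{o(A)}\mathbf N_Ab$ is the sum of its polar parts at the primitive $\ell$th roots of unity. So it vanishes if they do. The coefficients of these polar parts have level at least $|b|+1$, since each multiplies a negative power of $\varepsilon$. The regular part at $\zeta$ is a combination of these coefficients with regular scalar functions. This completes the induction.

It follows that $(\mathbf Nb)_-$ agrees with $\Xi b$ up to terms of level greater than $|b|$. Consider the scalar function
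\[
\phi=(a_0,\mathbf N_{\ell A_0}b_0)_K .
\]
Its polar terms $\varepsilon^{-j}y^K$ all satisfy $j+|K|\le1+|I|$. Those with equality are the same as in \eqref{e:Xi} for $B=A_0$ and $f=b_0$. Let $\phi_*$ be the value at $x=(1,\ldots,1)$ of the coefficient of $\varepsilon^{-1}y^I$. By dimension, only the following factors contribute to it.
\begin{itemize}
\item The denominator $1-q\zeta^{-1}e^{\psi_1/\ell}$ gives $-\varepsilon^{-1}$.
\item The map $Y_{A_0}\to X_{A_0}$ has degree $1/\ell$.
\item Each nontrivial character occurs in $N$ with rank $c_1(A_0)$. This can be computed on a smooth cover. There $T\mathfrak M$ is invariant, and the index of the pullback of $\mathcal O(d)$ contains each nontrivial character $d$ times. So the normal bundle gives $\prod_{i=1}^{\ell-1}(1-\zeta^i)^{-c_1(A_0)}=\ell^{-c_1(A_0)}$.
\item In \eqref{e:U}, the coefficient of $y_\alpha$ in $\zeta^ix_\alpha/(\zeta^ix_\alpha-1)$, evaluated at $x_\alpha=1$, is $\ell$ for $i=0$ and is $0$ otherwise. The invariant part $W_\alpha^{(0)}$ is the class $W_\alpha$ of the quotient curve. So $U$ gives $\ell^{|I|}c_I(W)$.
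\end{itemize}
Therefore
\begin{equation}\label{e:top}
\phi_*=-\ell^{-1-c_1(A_0)+|I|}\,s=-\ell^{-1-\delta}s .
\end{equation}

\smallskip\noindent\textbf{Step 5: valuations.}
Put $o=o(\ell A_0)$. By \eqref{e:N},
\[
\phi=(1-q)^{-o}\sum_{j\ge1}\sum_K\rho_{j,K}(q,x)\,\Phi^{-j}y^K ,
\]
where $\rho_{j,K}$ has coefficients in $\Z_{(\ell)}$, degree less than $\ell-1$ in $q$, and degree less than $\ell$ in each $x_\alpha$. A nonzero $\rho_{j,K}$ remains nonzero at $q=\zeta$. So Step~4 shows that only terms with $j+|K|\le1+|I|$ occur. Since $\zeta\Phi'(\zeta)=\ell/(\zeta-1)$, we get
\[
\phi_*=(1-\zeta)^{-o}\,\rho_{1,I}(\zeta,1)\,\frac{\zeta-1}{\ell}.
\]
Normalize the $\ell$-adic valuation so that $\ell$ has valuation $1$. Then $1-\zeta$ has valuation $1/(\ell-1)$, and $\phi_*$ has valuation at least $-1-o/(\ell-1)$. Comparing with \eqref{e:top}, we obtain
\[
\sigma E(A_0)=\delta\le\frac{o}{\ell-1}\le\frac{\ell}{\ell-1}\,\sigma_2E(A_0).
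\]
This is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
By Corollary~\ref{cor:growth} and Proposition~\ref{prop:covers}, $\Omega^0$ is not nilpotent. So for suitable $\theta$ and $\tau$, the complex matrix $\Omega^0(1)$ obtained from \eqref{e:subst} at $t=1$ has a nonzero eigenvalue. Put $\rho=t^{1/\sigma}$, and let $\mathsf d$ act on $\cH^i$ by $i$. All terms of $\Omega$ have weight at least $1$, so $\rho^{-1}\rho^{\mathsf d}\,\Omega\,\rho^{-\mathsf d}$ equals $\Omega^0(1)$ plus terms of positive order in $t$. Hence $\Omega$ has an eigenvalue of order exactly $1/\sigma$.
\end{proof}

\section{Proofs of the fixed-point estimates}\label{sec:proofs}

We may assume that $m=\#\Fix(\varphi)$ is finite. Odd classes are allowed again.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\nu'$ be the number of odd classes among $a,b$. Then $\nu+\nu'$ is even. Let $M'$ be the product of $M$ with a symplectic torus $T$ of dimension $\nu+\nu'$, which is a point if $\nu+\nu'=0$. Then $M'$ is rational with period $p$, and the pullback of $h$ can serve as its class $h$.

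Spheres in $M'$ are constant and unobstructed in the torus direction. Hence
\[
\langle\eta_1\times\vartheta_1,\ldots,\eta_i\times\vartheta_i\rangle^{M'}_A=\pm\langle\eta_1,\ldots,\eta_i\rangle^M_A\int_T\vartheta_1\cdots\vartheta_i
\]
for arbitrary classes. Multiply the odd insertions of the given invariant by the distinct elements of a basis of $H^1(T)$. This produces a nonzero invariant of $M'$ whose insertions are all even. The slope $\sigma'$ of $M'$ therefore satisfies
\[
\sigma'E(A)\ge|a|+|b|+\frac{\nu'}2+1-\Bigl(n+\frac{\nu+\nu'}2\Bigr)=|a|+|b|+1-n-\frac\nu2 .
\]

It remains to show that $m\ge\sigma'$. Since $m\ge1$, we may assume that $\sigma'>1$. By Theorem~\ref{thm:eigen}, for some bulk parameter the class $h$ has an eigenvalue of order $1/\sigma'$ in the even quantum ring of $M'$. By the formula above, the even classes of positive degree along $T$ form a nilpotent ideal. The quotient is the even quantum ring of $M$, with the restricted bulk parameter. So $h$ has the same eigenvalue on $M$, and Proposition~\ref{prop:floer} gives $1/\sigma'\ge1/m$.
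\end{proof}

We shall use one more fact. \emph{For $\alpha\in H^1(M;\Q)$, the class $\ev_i^*\alpha$ on a genus-zero moduli space is independent of $i$.} Indeed, a multiple of $\alpha$ is represented by a map $f:M\to S^1$. The domains are connected and simply connected, so $f\circ\ev_i-f\circ\ev_j$ has a canonical real lift.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By dimension, $A\neq0$. Degenerate the fixed domain into a chain of $l-1$ three-pointed spheres. The splitting axiom writes \eqref{e:mixed} as a sum of products
\[
\pm\prod_{i=2}^l\langle f_{i-1},\,a_i,\,f_i^\vee,\,\ldots\rangle_{A_i},\qquad\sum A_i=A .
\]
Here $f_1=a_1$ and $f_l=1$, the other $f_i$ run through a homogeneous basis, and $f_i^\vee$ is the dual class, so that $|f_i^\vee|=n-|f_i|$. The dots stand for some of the even classes $b_j$. Choose a nonzero product. Let $\nu_i$ be $1$ if $a_i$ is odd and $0$ otherwise. We claim that
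\[
mE(A_i)\ge|f_{i-1}|-|f_i|+1-\nu_i/2 .
\]
For $A_i\ne0$ this is Theorem~\ref{thm:two} with $a=f_{i-1}$ and $b=f_i^\vee$. For $A_i=0$ no $b_j$ occurs, and $|f_i|=|f_{i-1}|+|a_i|$ with $|a_i|\ge1-\nu_i/2$. Summing over $i$ gives
\[
mE(A)\ge|a_1|+l-1-\nu/2 .
\]

If all the $a_i$ are even, the right side is at least $l$. The number of odd $a_i$ is even, so the remaining case of the last assertion is that of exactly two odd classes. Up to sign the invariant is symmetric in the $a_i$, so we may take $a_1$ odd and $\nu=1$. If $a_1$ had real degree one, it could be moved to the marked point carrying $[pt]$, and the invariant would vanish. Hence $|a_1|\ge3/2$, and the right side is again at least $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pts}]
A nonzero invariant with two point insertions has $A\ne0$. Theorem~\ref{thm:two} with $a=b=[pt]$ gives $m\ge p(n+1)/\Theta$.

Suppose that $0\neq\alpha\in H^1(M;\Q)$. By Poincar\'e duality, $[pt]=\alpha\cup\alpha'$ for some $\alpha'$. Then
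\[
\ev_1^*[pt]\cdot\ev_2^*[pt]=\pm\ev_1^*\alpha'\cdot\ev_2^*(\alpha\cup[pt])=0,
\]
contrary to the hypothesis. So $H^1(M;\Q)=0$, and a nonzero product of positive-degree classes has at most $n$ factors. Since $[\omega]^n\neq0$, we conclude that $\cl(M;\C)=n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chern}]
In case (i), the dimension formula gives $c_1(A)=|a|+|b|+1-n$, and Theorem~\ref{thm:two} applies.

In case (ii), we use the first reconstruction theorem of Kontsevich and Manin \cite[Theorem~3.1]{KM}. Its recursion expresses every genus-zero invariant in the class $A$ as a polynomial in three-point invariants with a divisor insertion, and the curve classes in each monomial add up to $A$. Thus $A$ is a sum of classes $A_i$ satisfying (i). Adding the inequalities $c_1(A_i)\le mE(A_i)$ proves the estimate.

If $M$ is monotone, then $p\,c_1(A)/\omega(A)=N$ for every nonzero curve class. So (i) gives $m\geq N$ unless all two-point invariants with $A\neq0$ vanish. In that case, small quantum multiplication by $[\omega]$, over the ring of series in the $Q^A$, is the cup product. The class $[pt]$ is a multiple of $[\omega]^n=[\omega]^{*n}$, so multiplication by $[pt]$ is undeformed as well. Hence $\langle[pt],a,b\rangle_A=0$ for all $a,b$ and all $A\ne0$.
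\end{proof}

\end{document}
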